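\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of convergence for semilinear parabolic flows]{A short proof of convergence for semilinear parabolic flows with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Restrepo: for a class of semilinear heat equations in $\R^n$, every global non-negative solution of finite energy either vanishes or converges exponentially to a single ground state. We compare the solution with the pointwise maximum of its bubbles instead of their sum, and as a result no estimate on the interaction between bubbles is needed. For bounded solutions, the argument applies to $C^1$ reaction terms with a unique, non-degenerate ground state.
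\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We study the large-time behavior of global non-negative solutions of
\begin{equation}\label{eq flow}
\begin{cases}
\pa_t u=\Delta u-f(u) & \text{in } (0,\infty)\times\R^n,\\
u(t,x)\to0 & \text{as } |x|\to\infty,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
in the energy class $C([0,\infty);H^1)$, where $H^s=W^{s,2}(\R^n)$. With $F(s)=\int_0^s f$, the energy and its dissipation are
\begin{equation}\label{eq diss}
J(v)=\int_{\R^n}\frac12|\nabla v|^2+F(v),\qquad \frac{d}{dt}J(u(t))=-\|\pa_tu(t)\|_{L^2}^2 .
\end{equation}
The candidates for the limit of $u(t)$ are zero and the \emph{ground states}, that is, the positive solutions of
\begin{equation}\label{eq gs}
\Delta v=f(v)\quad\text{in }\R^n,\qquad v(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
Compactness arguments leave open the possibility that $u(t)$ splits into several translates $\tau_{x^i}[\xi]:=\xi(\cdot-x^i)$ of a ground state, called \emph{bubbles}, which move away from each other. This question goes back to Feireisl \cite{F}. Restrepo recently excluded such behavior by proving the following result \cite[Theorem 1.1]{R}, of which we give a much shorter proof.

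\begin{theorem}\label{thm main}
Let $n\geq3$ and
\begin{equation}\label{eq f}
f(s)=a_0s-\sum_{l=1}^La_ls^{p_l},\qquad a_0>0,\quad a_l\geq0,\quad\sum_{l=1}^La_l>0,\quad 1<p_l<\frac n{n-2}.
\end{equation}
Let $0\leq u_0\in H^1$, and let $u$ be a solution of \eqref{eq flow}. Then $u$ is the only solution with datum $u_0$, and $u>0$ for $t>0$ unless $u_0=0$. Moreover, there is $C=C(n,f,u_0)$ such that
\begin{equation}\label{eq rate}
0\leq J(u(t))-J(u_\infty)\leq Ce^{-t/C},\qquad \|u(t)-u_\infty\|_{H^2\cap C^2(\R^n)}\leq Ce^{-t/C}
\end{equation}
for $t\geq1$, where either $u_\infty=0$ or $u_\infty=\tau_{x^*}[\xi]$ for some $x^*\in\R^n$. Here $\xi$ is the unique radial ground state.
\end{theorem}

\begin{remark}[Earlier work]
For compactly supported data the solution stays localized, and convergence was proved in \cite{FP,CDE,BJP}; see also \cite{FoP}. To our knowledge, \cite{R} contains the only earlier proof of Theorem \ref{thm main}. There is a parallel result for the damped Klein--Gordon equation, whose multi-solitons cannot have all their solitons of one sign; see \cite{CMYZ} for two solitons and \cite{CD} for any number. The proofs in \cite{R,CMYZ,CD} all rest on sharp estimates for the interaction between distant bubbles.
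\end{remark}

\begin{remark}[On the hypotheses on $f$]
The form \eqref{eq f} is used only for well-posedness, positivity and a priori bounds, and to quote the classical uniqueness and non-degeneracy of $\xi$. A version for general $f$ is stated as Theorem \ref{thm gen}. In contrast with its counterpart \cite[Theorem 2.6]{R}, it requires neither the inequality $f(s)\leq f'(0)s$, nor concavity of $f$ near zero, nor knowledge of the Morse index of $\xi$.
\end{remark}

\subsection{Strategy of the proof}
Let $E=\lim_{t\to\infty}J(u(t))$. As in \cite{R}, and following the scheme of \L ojasiewicz and Simon \cite{S}, we derive the theorem from the energy deficit estimate
\begin{equation}\label{eq deficit}
J(u(t))-E\leq C\|\pa_tu(t)\|_{L^2}^2\qquad\text{for large }t.
\end{equation}
The simplification lies in the proof of \eqref{eq deficit}. In \cite{R}, $u$ is compared with a weighted sum of bubbles. We compare it with
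\[
\theta=\max_{1\leq i\leq M}\tau_{x^i}[\xi],
\]
which has two advantages.
\begin{enumerate}
\item The inequality $J(\theta)\leq MJ(\xi)$ is immediate. Taking the maximum only discards parts of the tails of the bubbles, where the energy density is non-negative.
\item On a large ball around each center, $\theta$ solves the stationary equation \emph{exactly}. Hence the equation for $u-\theta$ contains no interaction term there. Away from the centers no equation is needed, because $F$ is uniformly convex near zero.
\end{enumerate}
If \eqref{eq deficit} failed, (2) and the non-degeneracy of $\xi$ would force $u-\theta$, once normalized, to vanish near the centers. Convexity would then give $J(u)\leq J(\theta)$, whereas (1) gives $J(\theta)\leq E<J(u)$.

This argument replaces the tail asymptotics, the weights, the energy expansion, the interaction estimates, the multibubble coercivity and the geometric separation lemma of \cite[Sections 2--4]{R}. It does not give the stability estimate for sums of bubbles, which is an intermediate step there.

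The individual tools are known. Maxima of bumps and the convexity of the energy at small heights were used by Cerami, Passaseo and Solimini \cite{CPS} to construct multi-bump solutions of elliptic equations. Lemma \ref{lemma bubbles} is an elementary case of concentration--compactness \cite{Li}. Normalizing an error and passing to the limit in the linearized equation is standard in Lyapunov--Schmidt reductions; see for instance \cite{FW}.

\subsection{Organization of the paper}
Section \ref{sec background} lists the classical results that we quote and states the general theorem. The convergence proof occupies Section \ref{sec proof}. Section \ref{sec bounds} supplies two standard a priori bounds, independently of Section \ref{sec proof}. No result of \cite{R} is used.

\section{Background material}\label{sec background}

Throughout the paper,
\begin{equation}\label{eq standing}
f\in C^1([0,\infty)),\qquad f(0)=0,\qquad m:=f'(0)>0.
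\end{equation}
We need two properties of the stationary problem.
\begin{itemize}
\item[(G1)] There is a radial ground state $\xi\in H^1\cap C^2$, with $\xi'(r)<0$ for $r>0$, such that every non-negative $C^2$ solution of \eqref{eq gs} is zero or a translate of $\xi$.
\item[(G2)] Every weak solution $h\in H^1$ of $\Delta h=f'(\xi)h$ has the form $h=b\cdot\nabla\xi$ with $b\in\R^n$.
\end{itemize}

\begin{proposition}\label{prop gs}
If $n\geq 3$ and $f$ has the form \eqref{eq f}, then {\rm(G1)} and {\rm(G2)} hold.
\end{proposition}

Existence is proved in \cite{BL}; symmetry, monotonicity and decay in \cite[Theorem 2]{GNN}; and uniqueness in \cite[Example 2]{CL}. For (G2) see \cite[Proposition 4.1]{FP}, and also \cite{NT}. The same facts are quoted in \cite{R}.

For the evolution problem, set $g(s)=ms-f(s)$ for $s\geq0$, $g(s)=0$ for $s<0$, and $S(t)=e^{-mt}e^{t\Delta}$. By a solution of \eqref{eq flow} we mean a non-negative $u\in C([0,\infty);H^1)$ with $u(0)=u_0$ and
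\begin{equation}\label{eq duhamel}
u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)g(u(s))\,ds,\qquad 0\leq t_0\leq t.
\end{equation}
In our setting the decay as $|x|\to\infty$ is then automatic for $t>0$, by the bounds of Section \ref{sec bounds}. We use the standard local theory \cite[Theorems 3.3.3 and 3.5.2]{H} in the following form.

\begin{proposition}\label{prop local}
Suppose that $v\mapsto g(v)$ maps $H^1$ into $L^2$ and is Lipschitz on bounded sets. Then a solution of \eqref{eq flow} is determined by $u_0$, belongs to $C((0,\infty);H^2)\cap C^1((0,\infty);H^1)$, and satisfies the equation in $L^2$. In particular, \eqref{eq diss} holds for $t>0$.
\end{proposition}

The hypothesis holds for \eqref{eq f} by the H\"older and Sobolev inequalities, since $2<2p_l<2^*:=\frac{2n}{n-2}$. The regularity statement and \eqref{eq diss} also hold for bounded solutions under \eqref{eq standing}, because $f$ can be made globally Lipschitz by changing it outside the range of $u$.

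We work in the space $X=H^{5/2}\cap C^{2,1/2}(\R^n)$, all H\"older norms being global. Mollifying $w$ at scale $r\in(0,1]$ gives $\|w\|_{H^2\cap C^2}\leq C(r^{1/2}\|w\|_X+r^{-2-n/2}\|w\|_{L^2})$. Optimizing in $r$, we obtain
\begin{equation}\label{eq interp}
\|w\|_{H^2\cap C^2}\leq C\|w\|_{L^2}^{\kappa}\|w\|_X^{1-\kappa},\qquad \kappa=\frac1{n+5}.
\end{equation}

Here is the general form of the convergence result.

\begin{theorem}\label{thm gen}
Let $n\geq1$, and let $f$ satisfy \eqref{eq standing}, {\rm(G1)} and {\rm(G2)}. Let $u$ be a solution of \eqref{eq flow} with $\sup_{t\geq0}\|u(t)\|_{H^1\cap L^\infty}<\infty$. Then there is $u_\infty$, equal to zero or to a translate of $\xi$, such that for each $t_0>0$ the estimates \eqref{eq rate} hold on $[t_0,\infty)$ with some constant $C$.
\end{theorem}

\section{Proof of the main results}\label{sec proof}

\subsection{Setup}
Let $f$ be as in Theorem \ref{thm gen}, and write $\mathcal E(v)=\frac12|\nabla v|^2+F(v)$ for the energy density. Fix $\delta>0$, and then $R>0$, such that
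\begin{equation}\label{eq delta}
f'\geq\frac m2\ \text{ and }\ F\geq0\ \text{ on }[0,2\delta],\qquad \xi\leq\delta\ \text{ outside }B_R.
\end{equation}
Until Section \ref{ss conclusion} the flow plays no role. We consider a sequence of functions $v_k\geq0$ such that
\begin{equation}\label{eq seq}
\sup_k\|v_k\|_X<\infty,\qquad J(v_k)\to E\in\R,
\end{equation}
and we set $\e_k=\|\Delta v_k-f(v_k)\|_{L^2}$. Subsequences are not relabeled.

Given $M\geq0$ sequences of centers $x_k^1,\dots,x_k^M$ with $|x_k^i-x_k^j|\to\infty$ for $i\neq j$, define
\[
\theta_k=\max_{1\leq i\leq M}\tau_{x_k^i}[\xi]\in H^1\qquad(\theta_k=0\text{ if }M=0).
\]
Since $\xi$ is radially decreasing, the maximum at each point is attained by the bubble with the nearest center. In particular, for each fixed $r>0$ and all large $k$,
\begin{equation}\label{eq exact}
\theta_k=\tau_{x_k^i}[\xi]\quad\text{in }B_r(x_k^i).
\end{equation}

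\begin{lemma}\label{lemma bubbles}
If $\e_k\to0$, then along a subsequence one can choose $M$ and centers as above so that
\begin{itemize}
\item[(a)] $v_k(x_k^i+\cdot)\to\xi$ in $C^2_{\rm loc}$ for each $i$;
\item[(b)] $\int_{B_1(x_k^i)}\nabla v_k=0$ for each $i$;
\item[(c)] $\|v_k-\theta_k\|_{L^\infty}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ mutually diverging sequences satisfy (a) along some subsequence, then $M\|\xi\|_{L^2}^2\leq\sup_k\|v_k\|_{L^2}^2$. We may therefore choose a subsequence and centers satisfying (a) with $M\geq0$ as large as possible.

Since $\xi$ is strictly radially decreasing, $z\mapsto\int_{B_1(z)}\xi$ attains its maximum only at $z=0$. By (a), a maximum point of $z\mapsto\int_{B_1(z)}v_k$ over $\overline{B_1(x_k^i)}$ is thus at distance $o(1)$ from $x_k^i$. Move $x_k^i$ to that point. This preserves (a), and (b) is the first-order condition at an interior maximum.

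If (c) fails, then along a subsequence there are points $z_k$ with $|v_k-\theta_k|(z_k)\geq c>0$. By (a) and \eqref{eq exact}, $|z_k-x_k^i|\to\infty$ for each $i$. Hence $\theta_k(z_k)\to0$ and $\liminf v_k(z_k)\geq c$. By the Arzel\`a--Ascoli theorem and $\e_k\to0$, a subsequence of $v_k(z_k+\cdot)$ converges in $C^2_{\rm loc}$ to a non-zero solution $v\geq0$ of $\Delta v=f(v)$. Being Lipschitz and square integrable, $v$ vanishes at infinity, so $v=\tau_z[\xi]$ for some $z$ by (G1). The additional center $x_k^{M+1}=z_k+z$ contradicts the maximality of $M$.
\end{proof}

\subsection{The energy of a maximum of bubbles}

\begin{lemma}\label{lemma energy}
In the situation of Lemma \ref{lemma bubbles}, $J(\theta_k)\leq MJ(\xi)\leq E$ for all large $k$.
\end{lemma}

\begin{proof}
Let $V_k^i$ be the set of points strictly closer to $x_k^i$ than to the other centers. For large $k$ it contains $B_R(x_k^i)$, and outside this ball $\mathcal E(\tau_{x_k^i}[\xi])\geq0$ by \eqref{eq delta}. Therefore
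\[
J(\theta_k)=\sum_{i=1}^M\int_{V_k^i}\mathcal E(\tau_{x_k^i}[\xi])\leq MJ(\xi).
\]
Now fix $r\geq R$. For large $k$ the balls $B_r(x_k^i)$ are disjoint. Outside them $v_k\leq2\delta$ by (c), so that $\mathcal E(v_k)\geq0$. Using (a), we get
\[
E=\lim_{k\to\infty} J(v_k)\geq\lim_{k\to\infty}\sum_{i=1}^M\int_{B_r(x_k^i)}\mathcal E(v_k)=M\int_{B_r}\mathcal E(\xi),
\]
and we let $r\to\infty$.
\end{proof}

\subsection{The energy deficit estimate}

\begin{proposition}\label{prop deficit}
If $v_k\geq0$ satisfies \eqref{eq seq}, there is $C$ such that $J(v_k)-E\leq C\e_k^2$ for all large $k$.
\end{proposition}

\begin{proof}
Otherwise, after passing to a subsequence,
\begin{equation}\label{eq contra}
J(v_k)-E>k\e_k^2,
\end{equation}
and this inequality is inherited by further subsequences. It forces $\e_k\to0$, so Lemmas \ref{lemma bubbles} and \ref{lemma energy} apply. Since $J(\theta_k)\leq E<J(v_k)$, the difference $\rho_k=v_k-\theta_k$ is not zero, and we can define
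\[
h_k=\frac{\rho_k}{\|\rho_k\|_{H^1}},\qquad \lambda_k=\frac{\e_k}{\|\rho_k\|_{H^1}},\qquad Q_k=\int_{\R^n}|\nabla h_k|^2+f'(\theta_k)h_k^2.
\]
By (c) and the uniform continuity of $f'$ on bounded intervals,
\begin{equation}\label{eq unif}
f'(\theta_k+s\rho_k)=f'(\theta_k)+o(1)\qquad\text{uniformly in }x\in\R^n\text{ and }s\in[0,1].
\end{equation}

\medskip
\noindent{\it Step 1:} We show that $\lambda_k\to0$ and $\limsup Q_k\leq0$.

Taylor's formula at $v_k$, together with \eqref{eq unif} and an integration by parts, gives
\[
J(v_k)-J(\theta_k)=\int_{\R^n}\big(f(v_k)-\Delta v_k\big)\rho_k-\frac12\int_{\R^n}\Big(|\nabla\rho_k|^2+\big(f'(\theta_k)+o(1)\big)\rho_k^2\Big).
\]
The left side exceeds $k\e_k^2$, by \eqref{eq contra} and Lemma \ref{lemma energy}. The first integral is at most $\e_k\|\rho_k\|_{H^1}$. Dividing by $\|\rho_k\|_{H^1}^2$, we find
\[
k\lambda_k^2+\frac12Q_k\leq\lambda_k+o(1).
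\]
As $Q_k$ is bounded, this yields first $\lambda_k\to0$ and then $\limsup Q_k\leq0$.

\medskip
\noindent{\it Step 2:} We show that, along a subsequence, $\int_{B_R(x_k^i)}h_k^2\to0$ for each $i$.

Fix $i$. We may assume that $h_k(x_k^i+\cdot)\to h$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. For fixed $r$ and large $k$, \eqref{eq exact} gives $\Delta\theta_k=f(\theta_k)$ in $B_r(x_k^i)$. Hence, by \eqref{eq unif},
\[
\Delta h_k=\big(f'(\tau_{x_k^i}[\xi])+o(1)\big)h_k+\frac{\Delta v_k-f(v_k)}{\|\rho_k\|_{H^1}}\qquad\text{in }B_r(x_k^i).
\]
The last term has $L^2$ norm at most $\lambda_k\to0$. As $r$ is arbitrary, $\Delta h=f'(\xi)h$ in $\R^n$, so $h=b\cdot\nabla\xi$ by (G2). Moreover, $\int_{B_1(x_k^i)}\nabla h_k=0$ by (b), \eqref{eq exact} and the oddness of $\nabla\xi$. Passing to the limit and writing $\nu$ for the outer unit normal,
\[
0=\int_{B_1}\nabla h=\xi'(1)\int_{\pa B_1}(b\cdot\nu)\,\nu=|B_1|\,\xi'(1)\,b.
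\]
Since $\xi'(1)<0$, we conclude that $h=0$, which proves the claim.

\medskip
\noindent{\it Step 3:} Conclusion.

Outside the balls $B_R(x_k^i)$ we have $f'(\theta_k)\geq m/2$ by \eqref{eq delta}. Since $\|h_k\|_{H^1}=1$, Step 2 gives
\[
Q_k\geq\min\Big\{1,\frac m2\Big\}-C\sum_{i=1}^M\int_{B_R(x_k^i)}h_k^2=\min\Big\{1,\frac m2\Big\}-o(1),
\]
which contradicts Step 1.
\end{proof}

\subsection{Proof of Theorems \ref{thm gen} and \ref{thm main}}\label{ss conclusion}

\begin{proof}[Proof of Theorem \ref{thm gen}]
Fix $t_0>0$. By Lemma \ref{lemma smooth}, $u$ is bounded in $X$ on $[t_0,\infty)$. In particular, $J(u(t))$ decreases to a finite limit $E$. Estimate \eqref{eq deficit} holds, for otherwise there would be times $t_k\to\infty$ with $J(u(t_k))-E>k\|\pa_tu(t_k)\|_{L^2}^2$, and $v_k=u(t_k)$ would contradict Proposition \ref{prop deficit}.

By \eqref{eq diss} and \eqref{eq deficit}, the function $D(t)=J(u(t))-E\geq0$ satisfies $D'\leq-D/C$ for large $t$. Hence $D(t)\leq Ce^{-t/C}$ for $t\geq t_0$. The Cauchy--Schwarz inequality on the intervals $[t+j,t+j+1]$ and \eqref{eq diss} now give, for $s\geq t\geq t_0$ and a larger $C$,
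\begin{equation}\label{eq cauchy}
\|u(s)-u(t)\|_{L^2}\leq\int_t^\infty\|\pa_tu\|_{L^2}\leq\sum_{j=0}^\infty D(t+j)^{1/2}\leq Ce^{-t/C}.
\end{equation}
By \eqref{eq interp}, $u(t)$ converges exponentially in $H^2\cap C^2$ to some $u_\infty\geq0$. This limit vanishes at infinity, and $J(u_\infty)=E$. Thus \eqref{eq rate} holds. Finally, $\pa_tu\to\Delta u_\infty-f(u_\infty)$ in $L^2$, and the integral in \eqref{eq cauchy} is finite. So $u_\infty$ solves \eqref{eq gs}, and by (G1) it is zero or a translate of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Uniqueness is part of Proposition \ref{prop local}. By Lemmas \ref{lemma bound} and \ref{lemma smooth}, $u(t)\in X$ for every $t>0$. Since $g\geq0$, \eqref{eq duhamel} gives $u(t)\geq S(t)u_0$, which is positive unless $u_0=0$. By Proposition \ref{prop gs} and Lemma \ref{lemma bound}, Theorem \ref{thm gen} applies to $u(\frac12+\cdot)$, and with $t_0=\frac12$ it gives \eqref{eq rate} for $t\geq1$. The constant depends only on $n$, $f$ and $u_0$, because these determine $u$.
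\end{proof}

\section{A priori bounds and related lemmata}\label{sec bounds}

The first lemma combines Levine's blow-up argument \cite{Le} with an energy argument of the type used by Cazenave and Lions \cite{CaL}.

\begin{lemma}\label{lemma bound}
Let $f$ and $u$ be as in Theorem \ref{thm main}. Then $u$ is bounded in $H^1\cap L^\infty$ on $[t_0,\infty)$ for every $t_0>0$.
\end{lemma}

\begin{proof}
Let $y(t)=\frac12\|u(t)\|_{L^2}^2$ and $\mu=1+\min_lp_l>2$. Since $\mu F(s)-sf(s)\geq(\frac\mu2-1)a_0s^2$, testing the equation with $u$ gives, for some $c>0$,
\begin{equation}\label{eq virial}
c\|u\|_{H^1}^2-\mu J(u)\leq y'\leq\|u\|_{L^2}\|\pa_tu\|_{L^2}.
\end{equation}

\medskip
\noindent{\it Step 1:} We show that $J(u(t))\geq0$.

Otherwise $w=-J(u)$ is positive from some time on. From that time on, \eqref{eq virial} and \eqref{eq diss} give $y'\geq\mu w>0$ and $\mu wy'\leq(y')^2\leq2yw'$. Thus $wy^{-\mu/2}$ is non-decreasing, and so $y'\geq c'y^{\mu/2}$ with $c'>0$. As $\mu>2$, $y$ blows up in finite time, which is impossible for a global solution.

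\medskip
\noindent{\it Step 2:} We bound $u$ in $H^1$.

By Step 1 and \eqref{eq diss}, the set $Z=\{t>0:\|\pa_tu(t)\|_{L^2}>1\}$ has finite measure. For $t\notin Z$, \eqref{eq virial} and $J(u(t))\leq J(u_0)$ give $\|u(t)\|_{H^1}\leq K$, with $K>0$ independent of $t$. Starting from such a time, \eqref{eq duhamel} and $\|S(s)\|_{L^2\to H^1}\leq Cs^{-1/2}$ show that
\[
\|u(t+s)\|_{H^1}\leq K+C(K)\sqrt s\qquad\text{as long as }\sup_{[t,t+s]}\|u\|_{H^1}\leq2K.
\]
By continuity, $\|u\|_{H^1}\leq2K$ on $[t,t+\ell]$ for some $\ell=\ell(K)>0$. Since $|Z|<\infty$, every interval $[T-\ell,T]$ with $T$ large contains a time outside $Z$. Hence $\|u(T)\|_{H^1}\leq2K$ for large $T$, and $u$ is bounded in $H^1$ on $[0,\infty)$.

\medskip
\noindent{\it Step 3:} We bound $u$ in $L^\infty$.

Let $p=\max_lp_l$. Suppose that, for some $q\in[2^*,\infty)$, $u$ is bounded in $L^q$ on $[t_0,\infty)$ for every $t_0>0$. By Step 2 this is true for $q=2^*$. Then $g(u)$ is bounded in $L^{q/p}$ on the same intervals, because $2\leq qp_l/p\leq q$. Define $r$ by $\frac1r=\max\{\frac1q-\frac1n,0\}$. We have
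\[
\|S(t)\|_{L^{q/p}\to L^r}\leq t^{-\gamma}e^{-mt},\qquad \gamma=\frac n2\Big(\frac pq-\frac1r\Big)\leq\frac n2\Big(\frac{p-1}{2^*}+\frac1n\Big)<1.
\]
This bound is integrable on $(0,\infty)$, so \eqref{eq duhamel} shows that $u$ is bounded in $L^r$ on $[2t_0,\infty)$ for every $t_0>0$. After finitely many repetitions we reach $r=\infty$.
\end{proof}

\begin{lemma}\label{lemma smooth}
Let $f$ satisfy \eqref{eq standing}. If a solution $u$ is bounded in $H^1\cap L^\infty$ on $[t_0,\infty)$ for some $t_0\geq0$, then it is bounded in $X$ on $[t_1,\infty)$ for every $t_1>t_0$.
\end{lemma}

\begin{proof}
We use the standard heat kernel bounds
\[
\|S(t)\|_{L^\infty\to W^{1,\infty}}+\|S(t)\|_{H^1\to H^{5/2}}+\|S(t)\|_{W^{1,\infty}\to C^{2,1/2}}\leq C(1+t^{-3/4})e^{-mt},
\]
whose right side is integrable on $(0,\infty)$. Let $t'\in(t_0,t_1)$. Since $g(u)$ is bounded in $L^\infty$, \eqref{eq duhamel} shows that $u$ is bounded in $W^{1,\infty}$ on $[t',\infty)$. As $g\in C^1$ and $g(0)=0$, it follows that $g(u)$ is bounded in $H^1\cap W^{1,\infty}$ there. Applying \eqref{eq duhamel} from time $t'$ gives the bound in $X$ on $[t_1,\infty)$.
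\end{proof}

\end{document}
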